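\documentclass[10pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\ind}{\mathbf 1}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The sharp bias bound, uniform in the viscosity, for rank-based particle approximations of one dimensional scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the approximation of a viscous scalar conservation law by $N$ rank-based particles discretized with time step $h$. Bencheikh and Jourdain proved that the bias is ${\mathcal O}(\frac1N+h)$ in the Wasserstein distance $\W_1$, under moment conditions and with a constant which blows up exponentially for large time or small viscosity. We prove that, apart from the initialization error, the bias at time $t$ is at most $L\big(\frac{t}{2N}+\frac{N-1}{N}\min(h,t)\big)$, where $L$ is the Lipschitz constant of the derivative of the flux. This holds in every distance $\W_\rho$, $1\le\rho\le\infty$, for every viscosity and all deterministic initial positions. In $\W_\infty$, the Burgers equation gives equality for all values of the parameters, and the Lipschitz assumption is necessary for the rate $1/N$. For i.i.d.\ initial positions, we show that a moment of order one suffices for this rate in $\W_1$ and that no lower order does.
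\end{abstract}

\section{Introduction}

When a diffusion nonlinear in the sense of McKean is approximated by $N$ interacting particles, the empirical measure fluctuates at the scale $N^{-1/2}$, while its expectation is often within ${\mathcal O}(1/N)$ of the limit. Mischler, Mouhot and Wennberg \cite{MMW} obtain this rate for smooth drifts of convolution type. Chassagneux, Szpruch and Tse \cite{CST} expand the bias in powers of $1/N$ when the coefficients are smooth in the space and measure variables. Under uniform ellipticity, Chaudru de Raynal and Frikha \cite{CF} only need H\"older continuous linear functional derivatives up to order two. Frikha and Song \cite{FS} add an Euler discretization with step $h$ and obtain the order $\frac1N+h$ for smooth data. Sharp rates in relative entropy, for a fixed nondegenerate noise and in continuous time, are due to Lacker \cite{Lac} for bounded or Lipschitz pairwise interactions and to Arnese and Lacker \cite{AL} for smooth general ones.

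This paper deals with an interaction which is discontinuous and in general not pairwise. Let $\sigma>0$, let $\lambda:[0,1]\to\R$ be continuous, set $\Lambda(u)=\int_0^u\lambda$ and consider
\begin{equation}\label{sde}
X_t=X_0+\sigma W_t+\int_0^t\lambda(F(s,X_s))\,ds,\qquad F(s,z)=\PP(X_s\le z).
\end{equation}
Here $X_0$ has law $m$ and cumulative distribution function (c.d.f.) $F_0$, and is independent of the Brownian motion $W$. This equation is well posed (see \cite[Section 1]{BJ}), and $F$ solves the viscous conservation law
\begin{equation}\label{pde}
\partial_tF+\partial_z\Lambda(F)=\frac{\sigma^2}{2}\partial_{zz}F,\qquad F(0,\cdot)=F_0 .
\end{equation}
We write $\mu_t=S_tm$ for the law of $X_t$, and likewise $F(t,\cdot)=S_tF_0$. Let $R_i(x)$ be the rank of $x_i$ among the coordinates of $x\in\R^N$, ties being broken by increasing index. The Euler scheme with step $h>0$ for the particle system of Jourdain and Malrieu \cite{JM} is
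\begin{equation}\label{part}
X^{i,N,h}_t=X^i_0+\sigma W^i_t+\int_0^t b_{R_i(X^{N,h}_{\tau_s})}\,ds,\qquad b_i=N\int_{(i-1)/N}^{i/N}\lambda(u)\,du,\qquad 1\le i\le N,
\end{equation}
where $\tau_s=\lfloor s/h\rfloor h$ and the $W^i$ are independent Brownian motions, independent of the initial positions. The value $h=0$ stands for the system in continuous time, for which $\tau_s=s$. We set $\mu^{N,h}_t=\frac1N\sum_i\delta_{X^{i,N,h}_t}$.

For smooth data, Bossy \cite{Bos} proved that the strong error of this method is ${\mathcal O}(N^{-1/2}+h)$. The best estimate of the bias known to us is the main theorem of Bencheikh and Jourdain \cite[Theorem 2.8]{BJ}: for Lipschitz continuous $\lambda$,
\begin{equation}\label{old}
\sup_{t\le T}\W_1\big(\E[\mu^{N,h}_t],\mu_t\big)\le C_b\Big(\W_1\big(\E[\mu^{N,h}_0],m\big)+\frac1N+h\Big).
\end{equation}
Their initial positions are either i.i.d.\ with $\int\sqrt{F_0(1-F_0)}<\infty$, which forces a finite variance, or the quantiles $F_0^{-1}(\frac{2i-1}{2N})$ of a law with tails ${\mathcal O}(z^{-2})$. The constant $C_b$ depends on $m$ and grows exponentially with $T^2/\sigma^4$. Yet they observe in simulations that the bias hardly depends on $\sigma$. Moreover, for $\sigma=0$ and compactly supported $m$, Jourdain and Reygner \cite{JR16} prove an error of order $(1+t)/N$ for sticky particles, with no time discretization.

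Our aim is to find the exact worst-case bias. For deterministic initial positions, we prove a bound which involves neither $\sigma$ nor the positions, holds in the strongest Wasserstein distance $\W_\infty$, and is attained for every $N$, $h$, $t$ and $\sigma$. For i.i.d.\ positions, we determine the order of moment needed for \eqref{old}.

The proof rests on two new estimates. The first is a pointwise bound of the second derivative of $S_t$ by its first derivative (Proposition \ref{key}). We obtain it by doubling the space variable in the maximum principle, a device which goes back to Kru\v zkov (see \cite{AC}). We then use it in the method of \cite{MMW,CST}, where the limit flow is evaluated along the empirical measure. The second is the invariance of an explicit convex set for the difference between the reordered Euler and continuous-time systems. Invariant convex sets were used by Dupuis and Ishii \cite{DI} to study Skorokhod maps.

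Section 2 contains the statements. Section 3 establishes the two estimates just described. The upper bounds are proved in Section 4 and the lower bounds in Section 5.

\subsection*{Notation}
\begin{itemize}
\item $L_\lambda\in[0,\infty]$ is the Lipschitz constant of $\lambda$, and $\omega_\lambda$ is its modulus of continuity.
\item For a vector $x$, $x^*$ is its nondecreasing rearrangement, and $D_N=\{x\in\R^N:x=x^*\}$. For $x\in\R^N$, $\mu_x=\frac1N\sum_i\delta_{x_i}$ has c.d.f.\ $F_x$, and $\E_x$ is the expectation when \eqref{part} starts from $x$.
\item $G_t$ is the density of ${\mathcal N}(0,\sigma^2t)$. Every c.d.f.\ $H$ satisfies $\|G_\varepsilon*H-H\|_1\le\sigma\sqrt\varepsilon$.
\item $\|\cdot\|_p$ is the norm of $L^p(\R)$ and $\|\cdot\|_\infty$ is the supremum norm. $C_b^\infty$ is the space of smooth functions on $\R$ which are bounded together with each of their derivatives. We write $s\wedge t=\min(s,t)$.
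\end{itemize}

\section{Main results}

For $\rho\in[1,\infty]$ and probability measures $\mu,\nu$ on $\R$, the distance $\W_\rho(\mu,\nu)\in[0,\infty]$ is the infimum of the $L^\rho$ norm of $U-V$ over all couplings $(U,V)$ of $\mu$ and $\nu$. It is nondecreasing in $\rho$ and lower semicontinuous for weak convergence. The quantile coupling is optimal. In terms of the c.d.f.s, this gives $\W_1(\mu,\nu)=\|F_\mu-F_\nu\|_1$ and
\begin{equation}\label{winf}
\W_\infty(\mu,\nu)\le\delta\iff\forall z\in\R,\quad F_\nu(z-\delta)\le F_\mu(z)\le F_\nu(z+\delta).
\end{equation}

\subsection{Time discretization error}

Once the particles are reordered, the error of the Euler scheme is almost surely of order $h$, and it does not accumulate over time.

\begin{thm}\label{thmeuler}
Assume that $L_\lambda<\infty$, and let $x\in\R^N$, $h,t>0$ and $t_k=(kh)\wedge t$. The sequences $(X^{N,h}_{t_k})^*$ and $(X^{N,0}_{t_k})^*$, $k\in\N$, obtained by starting from $x$, can be coupled so that, almost surely,
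\[
\max_{k}\max_{1\le i\le N}\big|(X^{N,h}_{t_k})^*_i-(X^{N,0}_{t_k})^*_i\big|\le L_\lambda\frac{N-1}{N}(h\wedge t).
\]
\end{thm}

\subsection{Bias for deterministic initial positions}

We define the worst-case bias by
\[
B(N,h,t)=\sup_{x\in\R^N}\W_\infty\big(\E_x[\mu^{N,h}_t],S_t\mu_x\big).
\]
Our main result is the following.

\begin{thm}\label{thmmain}
Assume that $L_\lambda<\infty$. Then
\begin{equation}\label{main}
\forall\sigma>0,\ \forall N\ge1,\ \forall h,t\ge0,\qquad B(N,h,t)\le L_\lambda\Big(\frac{t}{2N}+\frac{N-1}{N}(h\wedge t)\Big).
\end{equation}
\end{thm}

\begin{cor}\label{cormain}
Assume that $L_\lambda<\infty$. For every probability measure $m$, every $x\in\R^N$ and every $\rho\in[1,\infty]$,
\[
\W_\rho\big(\E_x[\mu^{N,h}_t],\mu_t\big)\le\W_\rho(\mu_x,m)+L_\lambda\Big(\frac t{2N}+h\Big).
\]
\end{cor}

Neither the right-hand side of \eqref{main} nor the assumption on $\lambda$ can be improved.

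\begin{thm}\label{thmopt}
Let $\sigma>0$, $N\ge1$, $h\ge0$ and $t>0$.
\begin{enumerate}
\item[(i)] For the Burgers drift $\lambda(u)=L(1-u)$ with $L>0$, equality holds in \eqref{main}, and the supremum is attained at $x=0$.
\item[(ii)] For every continuous $\lambda$,
\[
\frac t2\max_{1\le i\le N}\Big|\lambda\Big(\frac iN\Big)-\lambda\Big(\frac{i-1}N\Big)\Big|\le B(N,h,t)\le3t\,\omega_\lambda\Big(\frac1{2N}+\frac ht\Big).
\]
\item[(iii)] For every continuous $\lambda$, $\lim_{N\to\infty}NB(N,0,t)=L_\lambda t/2$ in $[0,\infty]$.
\end{enumerate}
\end{thm}

\begin{remark}\label{remw1}
Both terms are also needed in $\W_1$. Take $x=0$ and $h>0$, and let $\sigma\to0$, so that $F$ tends to the entropy solution. For $\lambda(u)=Lu$, the particles tend to the points $b_it$ and $\mu_t$ tends to the uniform law on $[0,Lt]$. The bias tends to $Lt/(4N)$. For $\lambda(u)=L(1-u)$, $t=h$ and $N$ even, $\mu_t$ tends to $\delta_{Lh/2}$ and the bias tends to $Lh/4$. For $\rho<\infty$, we do not determine the best constants, nor the weakest regularity of $\lambda$ giving the rate $\frac1N+h$.
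\end{remark}

\subsection{Bias for random initial positions}

\begin{thm}\label{thmiid}
Assume that $L_\lambda<\infty$ and that the initial positions are i.i.d.\ with law $m$. Then
\[
\forall N\ge1,\ \forall h\ge0,\ \forall t\in[0,T],\qquad\W_1\big(\E[\mu^{N,h}_t],\mu_t\big)\le L_\lambda\Big(\frac t{2N}+h\Big)+\frac AN
\]
for each of the following choices of $A$:
\begin{enumerate}
\item[(i)] $A=L_\lambda{\rm Var}(m)/\sigma^2$, which does not depend on $T$;
\item[(ii)] $A=C\int_\R F_0(1-F_0)\le C\int_\R|z|\,m(dz)$, where $C$ only depends on $\sigma$, $T$, $\|\lambda\|_\infty$ and $L_\lambda$;
\item[(iii)] if $\lambda'$ has bounded variation, a finite constant which only depends on $\sigma$, $T$ and $\lambda$.
\end{enumerate}
\end{thm}

Case (iii) covers every $C^2$ function $\lambda$ and requires nothing of $m$. For Lipschitz continuous $\lambda$, the order one of the moment in (ii) cannot be lowered.

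\begin{prop}\label{propcex}
There exist a Lipschitz continuous $\lambda$ and a law $m$ with finite moments of all orders in $(0,1)$ such that, for i.i.d.\ initial positions and all $\sigma,T>0$,
\[
\lim_{N\to\infty}N\sup_{t\le T}\W_1\big(\E[\mu^{N,0}_t],\mu_t\big)=\infty .
\]
\end{prop}

\begin{remark}
The constant $A$ must depend on $\sigma$. Take $\lambda(u)=1-u$, $m=\frac12(\delta_0+\delta_1)$ and $t\ge2$. In the limit $\sigma\to0$, $S_t$ maps a law on $\{0,1\}$ with mean $p$ to $\delta_{p+t/2}$, because the two shocks merge at time $2$. The limit of $\W_1(\E[S_t\mu^{N,h}_0],\mu_t)$ is therefore $\E|\frac1N\sum_iX^i_0-\frac12|$, which is of order $N^{-1/2}$.
\end{remark}

\begin{remark}\label{remties}
In \cite{BJ}, tied particles all receive the highest rank of their group. This only matters during the first Euler step, when some initial positions coincide. It moves the particles by at most $L_\lambda(h\wedge t)$, and the later steps do not amplify this difference (see \eqref{chain}). With that convention, Theorem \ref{thmmain}, Corollary \ref{cormain} and Theorem \ref{thmiid} thus hold with an additional term $L_\lambda(h\wedge t)$, and they contain \eqref{old}. By \eqref{stabpart}, replacing $b_i$ by $\lambda(i/N)$ costs at most $L_\lambda t/(2N)$.
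\end{remark}

\section{The reordered particle system and the derivatives of the limit flow}

\subsection{An invariant set for the reordered dynamics}

Let $h>0$, $t_k=(kh)\wedge t$ and $h_k=t_{k+1}-t_k$. By exchangeability of the Brownian increments, $(X^{N,h}_{t_k})^*$ is a Markov chain in $D_N$ with transitions
\begin{equation}\label{chain}
y\longmapsto\big(y+h_kb+\sigma\sqrt{h_k}\,\zeta\big)^*,\qquad\zeta\sim{\mathcal N}(0,I_N).
\end{equation}
For fixed $\zeta$, this map is nonexpansive in every $\ell^\rho$ norm, because rearrangement is. Without noise, it is the transport-collapse step of Brenier \cite{Bre}.

For $h=0$ we use the Skorokhod problem in $D_N$. By \cite{Tan}, for each continuous path $\gamma$ starting in $D_N$, there is a unique continuous pair $(Y,K)$, with $Y$ taking its values in $D_N$, such that
\begin{equation}\label{sko}
Y^i_s=\gamma^i_s+K^{i-1}_s-K^i_s,\qquad1\le i\le N.
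\end{equation}
Here $K^0=K^N=0$ and, for $0<i<N$, $K^i$ starts from $0$, is nondecreasing, and only increases when $Y^i=Y^{i+1}$. We call $Y$ the reflection of $\gamma$. Whatever the vector $b$, the process $(X^{N,0}_s)^*$ started from $x$ is the reflection of $x^*+sb+\sigma\beta_s$ for some $N$-dimensional Brownian motion $\beta$; see \cite[Lemma 3.7]{Szn} and \cite[Section 3]{BJ}. The case $b=0$ describes the reordering of independent Brownian motions.

Fix $c>0$ and set $\chi(n)=cn(N-n)$, whose second differences are equal to $-2c$. Define
\[
{\mathcal K}=\Big\{d\in\R^N:\ \Big|\sum_{i=j+1}^kd_i\Big|\le\chi(k-j)\ \text{ for all }0\le j\le k\le N\Big\},\qquad
{\mathcal E}=\Big\{e\in\R^N:\ \max_i|e_{i+1}-e_i|\le c\Big\}.
\]
We show that ${\mathcal K}$ is preserved both by rearrangement and by reflection.

\begin{lem}\label{lemsort}
If $y,\tilde y\in D_N$, $\tilde y-y\in{\mathcal K}$ and $e\in{\mathcal E}$, then $(\tilde y+e)^*-(y+e)\in{\mathcal K}$.
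\end{lem}

\begin{proof}
Fix $0\le j<N$ and set $n=N-j$. For $1\le l\le n$, let
\[
v_l=(\tilde y+e)_{j+l},\qquad p_l=(y+e)_{j+l}-\chi(l)+\chi(l-1).
\]
The assumptions give $v_{l+1}\ge v_l-c$, $p_{l+1}\ge p_l+c$ and $\sum_{i\le l}(v_i-p_i)\ge0$. We claim that $\Delta_l=\sum_{i\le l}(v^*_i-p_i)$ is also nonnegative for $0\le l\le n$.

This is clear for $l=0$ and $l=n$. Suppose that $\min\Delta<0$ and let $l$ be the smallest minimizer. Then
\[
0<\Delta_{l+1}+\Delta_{l-1}-2\Delta_l\le v^*_{l+1}-v^*_l-c .
\]
Since $v$ never decreases by more than $c$ in one step, an entry $\ge v^*_{l+1}$ cannot be immediately followed by an entry $\le v^*_l$. So the $l$ smallest entries of $v$ are its first $l$ entries. This gives $\Delta_l=\sum_{i\le l}(v_i-p_i)\ge0$, a contradiction.

Among the $j+l$ smallest entries of $\tilde y+e$, at least $l$ have an index larger than $j$. Hence $(\tilde y+e)^*_{j+l}\ge v^*_l$, and the claim yields
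\[
\sum_{i=j+1}^{j+l}\big((\tilde y+e)^*_i-(y+e)_i\big)\ge-\chi(l).
\]
The upper bound follows by applying the symmetry $x\mapsto(-x_N,\dots,-x_1)$, which preserves $D_N$, ${\mathcal K}$ and ${\mathcal E}$ and commutes with rearrangement.
\end{proof}

\begin{lem}\label{lemrefl}
Let $Y$ and $\tilde Y$ be the reflections of $\gamma$ and $\tilde\gamma$ on $[s_0,s_1]$. Let $e:[s_0,s_1]\to{\mathcal E}$ be such that $\tilde\gamma-\gamma-e$ is constant. If $d=\tilde Y-Y-e$ belongs to ${\mathcal K}$ at time $s_0$, then it belongs to ${\mathcal K}$ on $[s_0,s_1]$.
\end{lem}

\begin{proof}
For $0\le j\le k\le N$, set $\psi_{j,k}=\sum_{i=j+1}^kd_i-\chi(k-j)$, and let $\psi=\max_{j\le k}\psi_{j,k}$. The function $\psi$ is continuous and nonnegative, and $\psi(s_0)=0$. By \eqref{sko},
\begin{equation}\label{psijk}
\psi_{j,k}=\text{constant}+\tilde K^j+K^k-\tilde K^k-K^j .
\end{equation}
Consider a time $s$ with $\psi(s)>0$ and a pair $(j,k)$ attaining the maximum at that time. Then $j<k$, and maximality gives
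\begin{align*}
0&\ge\psi_{j,k+1}+\psi_{j,k-1}-2\psi_{j,k}=d_{k+1}-d_k+2c\ge c-(Y^{k+1}_s-Y^k_s)&&\text{if }k<N,\\
0&\ge\psi_{j-1,k}+\psi_{j+1,k}-2\psi_{j,k}=d_j-d_{j+1}+2c\ge c-(\tilde Y^{j+1}_s-\tilde Y^j_s)&&\text{if }j>0.
\end{align*}
In all cases $K^k$ and $\tilde K^j$ are constant near $s$, so $\psi_{j,k}$ is nonincreasing near $s$ by \eqref{psijk}. Near $s$, the maximum can only be attained by pairs which attain it at $s$. Thus $\psi$ is locally nonincreasing on $\{\psi>0\}$, which forces $\psi=0$. Replacing $(Y,\tilde Y,e)$ by $(\tilde Y,Y,-e)$ gives the same bounds for $-d$.
\end{proof}

\subsection{Mild formulation and derivatives of the flow}\label{secflow}

We extend $\lambda$ continuously by constants outside $[0,1]$. For bounded measurable $u_0$, the equation
\begin{equation}\label{mild}
u(t)=G_t*u_0-\int_0^t\partial_zG_{t-s}*\Lambda(u(s))\,ds
\end{equation}
has a unique solution bounded on each $[0,T]\times\R$, by Picard iteration. We denote it by $S_tu_0$. This agrees with the previous notation, since $F$ satisfies \eqref{mild} \cite[Proposition 3.2]{BJ}.

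The difference of two solutions satisfies the linear equation of Lemma \ref{volterra}, because $\Lambda(u)-\Lambda(\tilde u)=a(u-\tilde u)$ with $|a|\le\|\lambda\|_\infty$. Therefore, for $t\le T$ and each of the norms in that lemma,
\begin{equation}\label{lip}
\|S_tu_0-S_t\tilde u_0-G_t*(u_0-\tilde u_0)\|\le C\sqrt t\,\|u_0-\tilde u_0\|,\qquad\|S_tu_0-S_t\tilde u_0\|\le C\|u_0-\tilde u_0\|.
\end{equation}
In the same way, if $\tilde S$ is the flow associated with another drift $\tilde\lambda$, then for every c.d.f.\ $H$,
\begin{equation}\label{flux}
\|S_tH-\tilde S_tH\|_\infty\le C\|\lambda-\tilde\lambda\|_\infty .
\end{equation}

In the rest of this section we assume that $\lambda\in C_b^\infty$, with Lipschitz constant $L_\lambda$ on $\R$. The general case will follow by mollification, which increases neither $\|\lambda\|_\infty$ nor $L_\lambda$.

We recall the standard regularity properties of \eqref{mild}. Let $E_k$ be the space of functions whose derivatives of orders $0$ to $k$ are bounded and uniformly continuous. Picard iteration can be carried out in $E_k$. There is no blow-up, because $\partial_z^ku$ solves an equation of the type in Lemma \ref{volterra} whose source only involves $u_0$ and derivatives of lower order. By the implicit function theorem, $u_0\mapsto u$ is $C^\infty$ from $E_k$ to $C([0,T];E_k)$.

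For $u_0,f\in C_b^\infty$, set $a=\lambda(u)$, $r(t)=DS_t(u_0)[f]$ and $w(t)=D^2S_t(u_0)[f,f]$. The functions $u,r,w$ are smooth, and each of their derivatives is bounded on $[0,T]\times\R$ in terms of $E_k$ norms of $u_0$ and $f$. They satisfy, in the classical and in the mild sense,
\begin{align}
\partial_tr+\partial_z(ar)&=\frac{\sigma^2}2\partial_{zz}r,&r(0)&=f,\label{eqr}\\
\partial_tw+\partial_z\big(aw+\lambda'(u)r^2\big)&=\frac{\sigma^2}2\partial_{zz}w,&w(0)&=0.\label{eqw}
\end{align}
Equation \eqref{eqr} is a Fokker--Planck equation with a smooth bounded drift, so $DS_t(u_0)$ preserves nonnegativity and mass. Since $\partial_zu$ and $\partial_tu$ solve this same equation,
\begin{equation}\label{ident}
\partial_zS_tu_0=DS_t(u_0)[u_0'],\qquad\partial_tS_tu_0=DS_t(u_0)\Big[\frac{\sigma^2}2u_0''-\Lambda(u_0)'\Big].
\end{equation}

\begin{lem}\label{crude}
There is a constant $C$, depending only on $\sigma$, $T$ and upper bounds for $\|\lambda\|_\infty$ and $L_\lambda$, such that for $t\in(0,T]$,
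\begin{align}
\|DS_t(u_0)[f']\|_1&\le Ct^{-1/2}\|f\|_1,\label{c1}\\
\|w(t)\|_1&\le C\|f\|_2^2,\label{c2}\\
\|w(t)\|_1&\le C(1+\|\lambda''\|_1)(\|f\|_\infty+\|f'\|_1)^2\quad\text{if $u_0$ is a c.d.f.}\label{c3}
\end{align}
\end{lem}

\begin{proof}
We apply Lemma \ref{volterra} several times. The source $v^0(t)=\partial_zG_t*f$ gives \eqref{c1}. The source $G_t*f$ gives $\|r(t)\|_p\le C\|f\|_p$ for $p=2,\infty$. For $w$, the source is
\[
w^0(t)=-\int_0^t\partial_zG_{t-s}*(\lambda'(u)r^2)(s)\,ds .
\]
Its $L^1$ norm is at most $C\|f\|_2^2$, which gives \eqref{c2}.

If $u_0$ is a c.d.f., then $\partial_zu(s)$ is a probability density. For $\partial_zr$, the source is $G_t*f'-\int_0^t\partial_zG_{t-s}*(\lambda'(u)r\,\partial_zu)(s)\,ds$, so $\|\partial_zr(t)\|_1\le C(\|f'\|_1+\|f\|_\infty)$. By monotonicity of $u(s)$,
\[
\|\partial_z(\lambda'(u)r^2)\|_1\le\|\lambda''\|_1\|r\|_\infty^2+2L_\lambda\|r\|_\infty\|\partial_zr\|_1 .
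\]
Moving the derivative from $G_{t-s}$ to $\lambda'(u)r^2$ in $w^0$, we obtain \eqref{c3}.
\end{proof}

The next estimate has an explicit constant which does not depend on time. Its factor $\sigma^{-2}$ will cancel the factor $\sigma^2$ in It\^o's formula.

\begin{prop}\label{key}
Let $u_0,f,g\in C_b^\infty$ with $|f|\le g$ and $g\in L^1$. Then, for all $t\ge0$ and at every point of $\R$,
\[
\big|D^2S_t(u_0)[f,f]\big|\le\frac{L_\lambda}{\sigma^2}\,\|g\|_1\,DS_t(u_0)[g].
\]
\end{prop}

\begin{proof}
By homogeneity we may assume that $\|g\|_1=1$. Then $q(t)=DS_t(u_0)[g]$ is a probability density, and $|r|\le q$. For $t\le T$ and $y\le z$, set
\[
M(t,y,z)=\int_y^zq(t,\xi)\,d\xi\in[0,1],\qquad V(t,y,z)=\int_y^zw(t,\xi)\,d\xi .
\]
The function $V$ is bounded, by \eqref{c2}. Consider the operator
\[
{\mathcal P}=\partial_t+a(t,y)\partial_y+a(t,z)\partial_z-\frac{\sigma^2}2(\partial_{yy}+\partial_{zz}).
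\]
Integrating \eqref{eqr} and \eqref{eqw} over $[y,z]$ gives ${\mathcal P}M=0$ and ${\mathcal P}V=(\lambda'(u)r^2)(t,y)-(\lambda'(u)r^2)(t,z)$. Hence
\[
{\mathcal P}\big(M(1-M)\big)=\sigma^2\big(q(t,y)^2+q(t,z)^2\big),\qquad|{\mathcal P}V|\le L_\lambda\big(q(t,y)^2+q(t,z)^2\big).
\]
For either sign, the bounded function $\Psi=\pm V-L_\lambda\sigma^{-2}M(1-M)$ thus satisfies ${\mathcal P}\Psi\le0$. It is nonpositive at $t=0$ and vanishes on the diagonal $y=z$.

Choose $\theta$ so large that $\Theta=e^{\theta t}(1+y^2+z^2)$ satisfies ${\mathcal P}\Theta>0$, and let $\varepsilon>0$. If $\Psi-\varepsilon\Theta$ took a positive value, it would attain its maximum at a point with $t>0$ and $y<z$. At this point ${\mathcal P}(\Psi-\varepsilon\Theta)\ge0$, which is impossible. Letting $\varepsilon\to0$, we get $\Psi\le0$, so that $|V|\le L_\lambda\sigma^{-2}M$. It remains to divide by $z-y$ and let $y\to z$.
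\end{proof}

\section{Proofs of the upper bounds in Section 2}

\subsection{Proof of Theorem \ref{thmeuler}}

If all the $b_i$ are equal, the two systems coincide. Otherwise, define ${\mathcal K}$ and ${\mathcal E}$ with
\[
c=(h\wedge t)\max_i|b_{i+1}-b_i|\le\frac{L_\lambda(h\wedge t)}N .
\]
Let $\beta$ be an $N$-dimensional Brownian motion and let $Y$ be the reflection of $x^*+sb+\sigma\beta_s$. Then $Y$ has the law of $(X^{N,0})^*$.

Set $Z_0=x^*$. Given $Z_k$, let $\tilde Y$ be the reflection on $[t_k,t_{k+1}]$ of
\[
\tilde\gamma_s=(Z_k+h_kb)^*+\sigma(\beta_s-\beta_{t_k}),
\]
and set $Z_{k+1}=\tilde Y_{t_{k+1}}$. Conditionally on the past at time $t_k$, the process $\tilde Y$ is distributed as the reordering of independent Brownian motions with diffusion coefficient $\sigma$, started from the coordinates of $Z_k+h_kb$. So $(Z_k)$ is the chain \eqref{chain}.

We check by induction that $Z_k-Y_{t_k}\in{\mathcal K}$. This holds for $k=0$. On $[t_k,t_{k+1}]$, $Y$ is the reflection of $\gamma_s=Y_{t_k}+(s-t_k)b+\sigma(\beta_s-\beta_{t_k})$. The path $e(s)=(t_{k+1}-s)b$ lies in ${\mathcal E}$, and $\tilde\gamma-\gamma-e$ is constant. By the induction hypothesis and Lemma \ref{lemsort}, $\tilde Y-Y-e$ belongs to ${\mathcal K}$ at time $t_k$. By Lemma \ref{lemrefl}, it still does at time $t_{k+1}$, where it equals $Z_{k+1}-Y_{t_{k+1}}$.

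The coordinates of an element of ${\mathcal K}$ are bounded by $\chi(1)=c(N-1)$, which proves the theorem.\qed

\medskip
We record a stability property. Let $\tilde\mu^{N,h}_t$ be the empirical measure obtained with another drift vector $\tilde b$. Running the two chains \eqref{chain} with the same noise and selecting a uniformly distributed rank, we get
\begin{equation}\label{stabpart}
\W_\rho\big(\E_x[\mu^{N,h}_t],\E_{\tilde x}[\tilde\mu^{N,h}_t]\big)\le\W_\rho(\mu_x,\mu_{\tilde x})+t\max_i|b_i-\tilde b_i|.
\end{equation}
The coupling above works for any drift vector, so we may let $h\to0$. Thus \eqref{stabpart} also holds for $h=0$.

\subsection{Proof of Theorem \ref{thmmain}}

Selecting a uniformly distributed rank in Theorem \ref{thmeuler} gives
\[
\W_\infty\big(\E_x[\mu^{N,h}_t],\E_x[\mu^{N,0}_t]\big)\le L_\lambda\frac{N-1}N(h\wedge t).
\]
It is therefore enough to treat $h=0$. By \eqref{flux}, \eqref{stabpart} and lower semicontinuity, we may also assume that $\lambda\in C_b^\infty$. We fix $t>0$ and write $\kappa=L_\lambda/(2N)$ and ${\bf X}=X^{N,0}$.

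Let $\varepsilon>0$. For $\xi\in\R^N$, set
\[
u_\xi=G_\varepsilon*F_\xi,\qquad g_i=G_\varepsilon(\cdot-\xi_i),\qquad\eta_\xi=\Lambda(u_\xi)-G_\varepsilon*\Lambda(F_\xi).
\]
Both terms of $\eta_\xi$ are within $\|\lambda\|_\infty\sigma\sqrt\varepsilon$ of $\Lambda(F_\xi)$ in $L^1$, so $\|\eta_\xi\|_1\le2\|\lambda\|_\infty\sigma\sqrt\varepsilon$. The distributional derivative of $\Lambda(F_\xi)$ is $\frac1N\sum_ib_{R_i(\xi)}\delta_{\xi_i}$. Hence
\begin{equation}\label{derivu}
\partial_{\xi_i}u_\xi=-\frac{g_i}N,\qquad\frac1N\sum_ig_i=u_\xi',\qquad\sum_i\partial^2_{\xi_i}u_\xi=u_\xi'',\qquad\sum_ib_{R_i(\xi)}\partial_{\xi_i}u_\xi=-\big(G_\varepsilon*\Lambda(F_\xi)\big)'.
\end{equation}

By Section \ref{secflow}, the function $\Phi(s,\xi,z)=S_{t-s}u_\xi(z)$ is smooth with bounded derivatives on $[0,t]\times\R^N\times\R$. Let ${\mathcal A}=\partial_s+\sum_ib_{R_i(\xi)}\partial_{\xi_i}+\frac{\sigma^2}2\sum_i\partial^2_{\xi_i}$. The chain rule, \eqref{ident} and \eqref{derivu} give
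\[
{\mathcal A}\Phi=DS_{t-s}(u_\xi)[\eta_\xi']+\frac{\sigma^2}{2N^2}\sum_{i=1}^ND^2S_{t-s}(u_\xi)[g_i,g_i].
\]
By Proposition \ref{key} and \eqref{ident}, the absolute value of the last term is at most
\[
\frac{L_\lambda}{2N^2}\sum_{i=1}^NDS_{t-s}(u_\xi)[g_i]=\kappa\,DS_{t-s}(u_\xi)[u_\xi']=\kappa\,\partial_z\Phi .
\]
This term can thus be absorbed by a translation at speed $\kappa$. It\^o's formula for $s\mapsto\Phi(s,{\bf X}_s,z+\kappa(t-s))$ yields
\[
\E_x[u_{{\bf X}_t}(z)]-S_tu_x(z+\kappa t)\le\E_x\int_0^t\big|DS_{t-s}(u_{{\bf X}_s})[\eta'_{{\bf X}_s}]\big|(z+\kappa(t-s))\,ds .
\]
By \eqref{c1}, the integral in $z$ of the right-hand side is ${\mathcal O}(\sqrt\varepsilon)$. Moreover $\|u_\xi-F_\xi\|_1\le\sigma\sqrt\varepsilon$ for all $\xi$, and $\|S_tu_x-S_tF_x\|_1={\mathcal O}(\sqrt\varepsilon)$ by \eqref{lip}. Letting $\varepsilon\to0$, we obtain
\[
\E_x[F_{{\bf X}_t}(z)]\le S_tF_x(z+\kappa t)
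\]
for almost every $z$, and then for every $z$ by right-continuity. The same argument for $\Phi(s,{\bf X}_s,z-\kappa(t-s))$ gives $\E_x[F_{{\bf X}_t}(z)]\ge S_tF_x(z-\kappa t)$. We conclude by \eqref{winf}.\qed

\subsection{Proof of Corollary \ref{cormain} and of the upper bound in Theorem \ref{thmopt} (ii)}

The corollary follows from Theorem \ref{thmmain}, the triangle inequality and the case $\tilde\lambda=\lambda$ of
\begin{equation}\label{stabpde}
\W_\rho(S_tm,\tilde S_t\tilde m)\le\W_\rho(m,\tilde m)+t\|\lambda-\tilde\lambda\|_\infty .
\end{equation}
Contraction in $\W_\rho$ is a known property of such equations \cite{BBL,JR13}. We derive \eqref{stabpde} for completeness.

By \eqref{flux}, we may assume that $\lambda$ and $\tilde\lambda$ are Lipschitz continuous. Let $(x_i,\tilde x_i)_{i\le N}$ be the first $N$ terms of an i.i.d.\ sample from an optimal coupling of $m$ and $\tilde m$. For almost every sample, $\limsup_N\W_\rho(\mu_x,\mu_{\tilde x})\le\W_\rho(m,\tilde m)$, and $F_x,F_{\tilde x}$ converge uniformly to the c.d.f.s of $m,\tilde m$. Fix such a sample. By \eqref{lip} and Theorem \ref{thmmain}, the two measures on the left of \eqref{stabpart}, taken with $h=0$, converge weakly to $S_tm$ and $\tilde S_t\tilde m$. Lower semicontinuity gives \eqref{stabpde}.

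Now let $\lambda$ be continuous, and set $\varepsilon=\frac1{2N}+\frac ht$ and $\tilde\lambda(u)=\frac1\varepsilon\int_u^{u+\varepsilon}\lambda$. Then $\|\lambda-\tilde\lambda\|_\infty\le\omega_\lambda(\varepsilon)$ and $L_{\tilde\lambda}\le\omega_\lambda(\varepsilon)/\varepsilon$. Theorem \ref{thmmain} for $\tilde\lambda$, together with \eqref{stabpart} and \eqref{stabpde}, gives $B(N,h,t)\le3t\,\omega_\lambda(\varepsilon)$.\qed

\subsection{Proof of Theorem \ref{thmiid}}

Let $\hat F^N_0$ be the empirical c.d.f.\ of the initial positions. Applying Theorem \ref{thmmain} conditionally on these positions, we get
\begin{equation}\label{cond}
\big\|\E[F_{X^{N,h}_t}]-\E[S_t\hat F^N_0]\big\|_1\le L_\lambda\Big(\frac t{2N}+h\Big).
\end{equation}
It remains to prove that $\|\E[S_t\hat F^N_0]-S_tF_0\|_1\le A/N$. By \eqref{flux} and Fatou's lemma, we may assume that $\lambda\in C_b^\infty$. In case (iii), $\|\lambda''\|_1$ stays bounded under mollification.

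We replace $F_0$ by the sample one point at a time, as in Lindeberg's method. For $\varepsilon>0$, set
\[
f_k=G_\varepsilon*\big(\ind_{[X^k_0,\infty)}-F_0\big),\qquad U_k=G_\varepsilon*F_0+\frac1N\sum_{i\le k}f_i .
\]
Then $U_N=G_\varepsilon*\hat F^N_0$, and $U_{k-1}+\theta f_k/N$ is a c.d.f.\ in $C_b^\infty$ for each $\theta\in[0,1]$. Taylor's formula reads
\[
S_tU_k-S_tU_{k-1}=\frac1NDS_t(U_{k-1})[f_k]+\frac1{N^2}\int_0^1(1-\theta)\,D^2S_t\Big(U_{k-1}+\frac\theta Nf_k\Big)[f_k,f_k]\,d\theta .
\]
The first term on the right is centred, since $f_k$ is a centred element of $E_0$ independent of $U_{k-1}$. Summing over $k$,
\[
\big\|\E[S_tU_N]-S_tU_0\big\|_1\le\frac1{2N}\,\E\Big[\sup_{H}\big\|D^2S_t(H)[f_1,f_1]\big\|_1\Big],
\]
where $H$ runs over the c.d.f.s in $C_b^\infty$.

For (i), we integrate Proposition \ref{key} with $g=G_\varepsilon*|\ind_{[X^1_0,\infty)}-F_0|$. The supremum is then at most $L_\lambda\sigma^{-2}\|g\|_1^2$. Since $\|g\|_1=\int|X^1_0-y|\,m(dy)$, we have $\E\|g\|_1^2\le2{\rm Var}(m)$. For (ii), we use \eqref{c2} and $\E\|f_1\|_2^2\le\int F_0(1-F_0)$. For (iii), we use \eqref{c3}, $\|f_1\|_\infty\le1$ and $\|f_1'\|_1\le2$. These bounds do not depend on $\varepsilon$, and \eqref{lip} in $L^1$ lets us send $\varepsilon$ to $0$.\qed

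\section{The Burgers equation and other lower bounds}

\subsection{End of the proof of Theorem \ref{thmopt}}

We bound $\W_\infty$ from below by comparing tails. Fix $t>0$ and set $Q(z)=\PP(\sigma W_t>z)$. Suppose that, for some positive constants $C_1,C_2$ and all large $z$,
\[
\nu((z,\infty))\ge C_1Q(z-\alpha),\qquad\nu'((z,\infty))\le C_2Q(z-\alpha').
\]
For each $\delta>0$, $Q(z+\delta)/Q(z)\to0$ as $z\to\infty$. So \eqref{winf} implies
\begin{equation}\label{tails}
\W_\infty(\nu,\nu')\ge\alpha-\alpha'.
\end{equation}

\begin{lem}\label{lemtail}
Let $\lambda$ be continuous and let $X$ solve \eqref{sde} with $X_0=0$. For each $\varepsilon>0$ and all large enough $z$,
\[
\tfrac12\,Q(z-\lambda(1)t+\varepsilon)\le\PP(X_t>z)\le2\,Q(z-\lambda(1)t-\varepsilon).
\]
\end{lem}

\begin{proof}
Let $\ell=t\|\lambda\|_\infty$, so that $|X_s-\sigma W_s|\le\ell$ for $s\le t$. In particular $F(s,y)\to1$ as $y\to\infty$, uniformly in $s\le t$. Choose $\delta\in(0,1)$ with $4\delta\ell\le\varepsilon$, and consider the event
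\[
\Omega_z=\Big\{\sup_{s\le t}\sigma\big|W_s-\tfrac stW_t\big|\le\delta z/4\Big\}.
\]
It is independent of $W_t$, and $\PP(\Omega_z^c)\le2\exp(-\delta^2z^2/(8\sigma^2t))$.

On $\Omega_z\cap\{\sigma W_t>z/2\}$, we have $X_s\ge\delta z/4-\ell$ for $s\in[\delta t,t]$. For large $z$, it follows that $|X_t-\sigma W_t-\lambda(1)t|\le\varepsilon$ on this event. Therefore, for large $z$,
\[
\PP(\Omega_z)\,Q(z-\lambda(1)t+\varepsilon)\le\PP(X_t>z)\le Q(z-\lambda(1)t-\varepsilon)+\PP(\Omega_z^c)\,Q(z-\ell).
\]
The ratio $Q(z-\ell)/Q(z-\lambda(1)t-\varepsilon)$ grows at most exponentially in $z$, so the last term is negligible.
\end{proof}

\noindent\emph{Proof of (i).} Here $b_1>\dots>b_N=L/(2N)$, $b_1-b_N=L(N-1)/N$ and $\lambda(1)=0$. When $x=0$, the first particle has drift $b_1$ until time $h\wedge t$ and drift at least $b_N$ afterwards. Hence
\[
X^{1,N,h}_t\ge\sigma W^1_t+\alpha,\qquad\alpha=b_Nt+(b_1-b_N)(h\wedge t),
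\]
and $\alpha$ is the right-hand side of \eqref{main}. Thus $\E_0[\mu^{N,h}_t]((z,\infty))\ge\frac1NQ(z-\alpha)$. Lemma \ref{lemtail} and \eqref{tails} give $\W_\infty(\E_0[\mu^{N,h}_t],S_t\delta_0)\ge\alpha$.

\medskip
\noindent\emph{Proof of the lower bound in (ii).} By Lemma \ref{lemtail} and \eqref{tails}, $\W_\infty({\mathcal N}(\alpha,\sigma^2t),S_t\delta_0)\ge|\alpha-\lambda(1)t|$ for every $\alpha\in\R$. The process $-X$ solves \eqref{sde} with drift $u\mapsto-\lambda(1-u)$, so the same bound holds with $\lambda(0)$. Hence
\begin{equation}\label{one}
\W_\infty\big({\mathcal N}(\alpha,\sigma^2t),S_t\delta_0\big)\ge\frac t2|\lambda(1)-\lambda(0)|.
\end{equation}
Fix $i$. Let $x^n\in D_N$ have $i-1$ coordinates equal to $-n$, one equal to $0$ and $N-i$ equal to $n$. As $n\to\infty$, particle $i$ keeps rank $i$ on $[0,t]$ with probability tending to one. So the c.d.f.\ of $\E_{x^n}[\mu^{N,h}_t]$ converges pointwise to
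\[
z\longmapsto\frac{i-1}N+\frac1N\PP(b_it+\sigma W_t\le z).
\]
By \eqref{lip} in the weighted norms, $S_tF_{x^n}$ converges pointwise to
\[
S_t\Big(\frac{i-1}N+\frac1N\ind_{[0,\infty)}\Big)=\frac{i-1}N+\frac1N\tilde S_t\ind_{[0,\infty)},
\]
where $\tilde S$ is the flow for $\tilde\lambda(u)=\lambda(\frac{i-1+u}N)$. Passing to the limit in \eqref{winf} gives $\W_\infty({\mathcal N}(b_it,\sigma^2t),\tilde S_t\delta_0)\le B(N,h,t)$. We conclude by applying \eqref{one} to $\tilde\lambda$.

\medskip
\noindent\emph{Proof of (iii).} The quantity $N\max_i|\lambda(\frac iN)-\lambda(\frac{i-1}N)|$ is the Lipschitz constant of the piecewise affine interpolation of $\lambda$. These interpolations converge uniformly to $\lambda$, so the lower limit of this quantity is at least $L_\lambda$. The claim follows from (ii) and Theorem \ref{thmmain}.\qed

\subsection{Proof of Proposition \ref{propcex}}

We choose $F_0$ with long plateaus, at whose levels $\Lambda$ is alternately concave and convex. For $k\ge1$, set
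\[
y_k=8k\ln k,\qquad p_k=\frac k{k+1},\qquad\varepsilon_k=\frac1{2(k+2)^2}.
\]
The intervals $[p_k-\varepsilon_k,p_k+\varepsilon_k]$ are disjoint subsets of $(0,1)$. Define
\[
m=\sum_{k\ge1}\frac{\delta_{y_k}}{k(k+1)},\qquad\lambda(u)=\int_0^u\sum_{k\ge1}(-1)^k\ind_{\{|v-p_k|\le\varepsilon_k\}}\,dv .
\]
Then $L_\lambda=1$, $m$ has finite moments of all orders in $(0,1)$, and $F_0=p_k$ on $[y_k,y_{k+1})$. Let $z_k$ be the midpoint of this interval and $I_k=[z_k-1,z_k+1]$. The distance from $I_k$ to the atoms of $m$ is at least $4\ln(k+1)-1>3\ln k$. We set $\Delta(s)=S_s\hat F^N_0-S_sF_0$. It is enough to consider small $T$.

\medskip
\noindent\emph{Fluctuations on a plateau.} Let $v$ be the difference of two solutions of \eqref{mild}, and assume that $v_0=v(0)$ is constant on $[y_k,y_{k+1})$. For $z\in I_k$ and $s\le T$, with the weighted norm of the Appendix,
\[
\|v_0\|_{(z)}\le|v_0(z)|+k^{-3}\|v_0\|_\infty,\qquad|G_s*v_0(z)-v_0(z)|\le Ck^{-3}\|v_0\|_\infty .
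\]
By \eqref{lip}, if $T$ is small enough, independently of $k$, then
\begin{equation}\label{local}
|v(s,z)-v_0(z)|\le\tfrac12|v_0(z)|+Ck^{-3}\|v_0\|_\infty .
\end{equation}
The Dvoretzky--Kiefer--Wolfowitz inequality $\PP(\|\Delta(0)\|_\infty>\delta)\le2e^{-2N\delta^2}$ \cite{Mas} and \eqref{lip} give $\E\|\Delta(s)\|_\infty^4\le CN^{-2}$ for $s\le T$. Moreover, $\E[\Delta(0,z)^2]=p_k(1-p_k)/N\ge1/(4kN)$ for $z\in I_k$.

We apply \eqref{local} to $v=F-p_k$, which is allowed because constants solve \eqref{mild}, and to $v=\Delta$. This provides $k_0$ such that, for $k\ge k_0$, $z\in I_k$, $s\le T$ and all $N$,
\begin{equation}\label{var}
|F(s,z)-p_k|\le\frac{\varepsilon_k}2,\qquad\E[\Delta(s,z)^2]^{1/2}\ge\frac1{4\sqrt{kN}}-\frac C{k^3\sqrt N}\ge\frac1{8\sqrt{kN}} .
\end{equation}

Let $J=\Lambda(F+\Delta)-\Lambda(F)-\lambda(F)\Delta$. We always have $|J|\le\Delta^2/2$. For $k\ge k_0$, on $[0,T]\times I_k$, we have $J=(-1)^k\Delta^2/2$ as soon as $|\Delta|\le\varepsilon_k/2$. On this set, \eqref{var} therefore gives
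\begin{equation}\label{jensen}
(-1)^k\E[J]\ge\frac12\E[\Delta^2]-\frac4{\varepsilon_k^2}\E[\Delta^4]\ge\frac1{128kN}-\frac C{\varepsilon_k^2N^2}.
\end{equation}

\medskip
\noindent\emph{Summation over the plateaus.} Let $\psi$ be a smooth probability density supported in $[-1,1]$. For $n\ge1$, let $\varphi_n$ be the compactly supported primitive of $\sum_{k=k_0}^{k_0+2n-1}(-1)^k\psi(\cdot-z_k)$. The functions $\varphi_n$, $\varphi_n'$ and $\varphi_n''$ are bounded uniformly in $n$. Since $\E[\Delta(0)]=0$, the weak form of \eqref{pde} gives
\[
\int_0^T\!\!\int_\R\varphi_n'\,\E[J]=\int_\R\varphi_n\,\E[\Delta(T)]-\int_0^T\!\!\int_\R\Big(\frac{\sigma^2}2\varphi_n''+\lambda(F)\varphi_n'\Big)\E[\Delta]\le C'\sup_{s\le T}\|\E[\Delta(s)]\|_1,
\]
where $C'$ depends neither on $n$ nor on $N$. By \eqref{jensen},
\[
\liminf_{N\to\infty}N\sup_{s\le T}\|\E[\Delta(s)]\|_1\ge\frac T{128\,C'}\sum_{k=k_0}^{k_0+2n-1}\frac1k .
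\]
As $n$ is arbitrary, the left-hand side is infinite. Finally, \eqref{cond} gives $\|\E[\Delta(s)]\|_1\le\W_1(\E[\mu^{N,0}_s],\mu_s)+T/(2N)$, which concludes the proof.\qed

\appendix
\section{Appendix}

For $z\in\R$, set $\|f\|_{(z)}=\sup_ye^{-|y-z|}|f(y)|$. Below, $\|\cdot\|$ is any of the norms $\|\cdot\|_1$, $\|\cdot\|_2$, $\|\cdot\|_\infty$ and $\|\cdot\|_{(z)}$. Each of them satisfies $\|g*f\|\le\|f\|\int e^{|y|}|g(y)|\,dy$. Hence, for $0<t\le T$,
\begin{equation}\label{heat}
\|G_t*f\|\le C\|f\|,\qquad\|\partial_zG_t*f\|\le Ct^{-1/2}\|f\|,
\end{equation}
where $C$ only depends on $\sigma$ and $T$.

\begin{lem}\label{volterra}
Let $a,v,v^0$ be bounded measurable functions on $[0,T]\times\R$ such that
\[
v(t)=v^0(t)-\int_0^t\partial_zG_{t-s}*(av)(s)\,ds .
\]
Then $\|v(t)-v^0(t)\|\le C\int_0^t(t-s)^{-1/2}\|v^0(s)\|\,ds$, where $C$ only depends on $\sigma$, $T$ and an upper bound for $|a|$.
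\end{lem}

\begin{proof}
Write the equation as $v=v^0+{\mathcal T}v$. By \eqref{heat} and induction on $n\ge1$,
\[
\|{\mathcal T}^nf(t)\|\le\frac{C^n}{\Gamma(n/2)}\int_0^t(t-s)^{n/2-1}\|f(s)\|\,ds .
\]
For the supremum norm, this shows that ${\mathcal T}^nv\to0$ uniformly, so that $v-v^0=\sum_{n\ge1}{\mathcal T}^nv^0$. Summing the bounds for $f=v^0$ gives the result.
\end{proof}

\end{document}
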